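\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dR}{{\bf R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\calP}{{\cal P}}
\newcommand{\prob}{{\bf P}}
\newcommand{\E}{{\bf E}}

\begin{document}

\title{Subgame Perfection in Borel Games:\\ Baire Class One Payoffs and Chance Moves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every deterministic Borel game with finitely many players and bounded payoffs of Baire class one has a subgame-perfect $\ep$-equilibrium in behavior strategies. By an example of Flesch et al. (2014), this fails for Baire class two. We also prove that when the payoffs are lower-semi-continuous, a subgame-perfect $\ep$-equilibrium in pure strategies exists even if the game has chance moves.
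\end{abstract}

\section{Introduction}

In a Borel game the players move one at a time, forever, each of them seeing all earlier moves, and the payoffs are Borel functions of the resulting play. The zero-sum case goes back to Gale and Stewart (1953), and its determinacy is due to Martin (1975). From determinacy, Mertens and Neyman (see Mertens, 1987) derived the existence of $\ep$-equilibria in multi-player games with bounded payoffs.

The punishments that sustain these equilibria need not be credible. A subgame-perfect $\ep$-equilibrium has no such defect, but it may fail to exist, both in pure strategies (Solan and Vieille, 2003, Example 3) and in behavior strategies (Flesch et al., 2014). One therefore looks for conditions on the payoffs that ensure existence.

Mashiah-Yaakovi and Solan (2009) showed that in deterministic games lower-semi-continuity is such a condition; the published multi-player version is Flesch et al. (2010a). Purves and Sudderth (2011) obtained the same conclusion for upper-semi-continuous payoffs, and Flesch and Predtetchinski (2016a) unified the two results under a condition called common preferences at the limit. Le Roux (2015) treated outcome functions in the Hausdorff difference hierarchy, for preferences that avoid the pattern of the Solan--Vieille example. These theorems give pure equilibria, and each requires some agreement among the players' payoffs. Without such agreement, existence in behavior strategies is known when the set of discontinuities is sigma-discrete (Flesch and Predtetchinski, 2016b), and for deterministic recursive games on a finite graph (Kuipers et al., 2021).

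Here we improve the theorem of Mashiah-Yaakovi and Solan in two directions. Our first result replaces lower-semi-continuity by the assumption that each payoff function is of Baire class one, that is, a pointwise limit of continuous functions. No relation among the payoffs of different players is needed. The result contains the two theorems on behavior strategies just mentioned. It also covers deterministic recursive games on infinite graphs, and games in which some players have lower- and the others upper-semi-continuous payoffs. Within the Baire hierarchy it is the best possible.

Our second result keeps lower-semi-continuity and pure strategies, and allows chance moves. This extension was announced without proof in Mashiah-Yaakovi and Solan (2009, Section 4.1), and we know of no proof in the literature. The case of positive recursive games with finitely many states is due to Flesch et al. (2010b). We prove more: for arbitrary bounded Borel payoffs, there is a pure strategy profile against which no deviation of bounded duration gains more than $\ep$ in any subgame.

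Our proofs borrow several ideas. Labeling histories by sets of outcomes, and deleting outcomes that are unacceptable or unreachable, is the method of Bruy\`ere et al. (2017). Threats carried out with small probability appear in Solan and Vieille (2003) and Kuipers et al. (2016, 2021). Viability comes from Flesch et al. (2010b), and the submartingales of Section \ref{sec:chance} are a stochastic form of the monotonic plays of Mashiah-Yaakovi and Solan (2009). The main new ingredients are the well-foundedness condition (A2), which forces a minimal labeling to contain enough threats, and the treatment of approximate viability, which removes the need for finitely many payoffs.

Section \ref{sec:model} presents the model and the two results. They are proved in Sections \ref{sec:baire} and \ref{sec:chance}, which are independent of each other. Section \ref{sec:comments} discusses their scope.

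\section{The Model and the Main Results}
\label{sec:model}

Let $H$ be a nonempty set of finite sequences of actions, called {\em histories}, that is closed under taking prefixes. The set of actions is arbitrary. We write $h\preceq g$ if $h$ is a prefix of $g$. A {\em child} of $h$ is a history that extends $h$ by one action, and we assume that every history has a child. A {\em play} is an infinite sequence $p$ all of whose finite prefixes are in $H$; its prefix of length $t$ is denoted by $p_t$. The set $\calP$ of plays carries the metrizable topology generated by the sets $\{p\colon p \hbox{ extends } h\}$, $h\in H$.

\begin{definition}
A {\em Borel game} consists of a set $H$ as above, a finite set $I$ of players with $0\notin I$, a function $\iota\colon H\to I\cup\{0\}$, a countably supported probability distribution $q(\cdot\mid h)$ over the children of each $h$ with $\iota(h)=0$, and a bounded Borel function $u=(u^i)_{i\in I}\colon\calP\to\dR^I$.
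\end{definition}

Play starts at the empty history $\emptyset$. At $h$, player $\iota(h)$ selects a child of $h$. If $\iota(h)=0$ then $h$ is a {\em chance history}, and the child is drawn according to $q(\cdot\mid h)$. A game with no chance histories is {\em deterministic}.

A (behavior) {\em strategy} $\sigma^i$ assigns to each $h$ with $\iota(h)=i$ a countably supported distribution over the children of $h$. It is {\em pure} if all these distributions are point masses. For a profile $\sigma=(\sigma^i)_{i\in I}$ we write $\sigma(\cdot\mid h)$ for the distribution used at $h$, which is $q(\cdot\mid h)$ at a chance history. When $\sigma$ is followed from $h$, only countably many histories are reached with positive probability, and we obtain a Borel probability measure $\prob_{\sigma,h}$ on the plays that extend $h$. The expectation of $u$ under this measure is denoted by $u(\sigma\mid h)$.

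\begin{definition}
A profile $\sigma$ is a {\em subgame-perfect $\ep$-equilibrium} if
\begin{equation}
\label{eq:spe}
u^i(\tau^i,\sigma^{-i}\mid h)\le u^i(\sigma\mid h)+\ep
\end{equation}
for every history $h$, every player $i$, and every strategy $\tau^i$.
\end{definition}

A function $f\colon\calP\to\dR$ is {\em lower-semi-continuous} if $\{f>c\}$ is open for every $c\in\dR$. It is of {\em Baire class one} if it is the pointwise limit of a sequence of continuous functions. On a metrizable space, lower- and upper-semi-continuous functions are of Baire class one. We can now state the two results.

\begin{theorem}
\label{th:baire}
Suppose that each $u^i$ is of Baire class one, and that the game is deterministic or, more generally, that each play passes through only finitely many chance histories. Then for every $\ep>0$ there is a subgame-perfect $\ep$-equilibrium.
\end{theorem}

\begin{theorem}
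\label{th:chance}
In every Borel game and for every $\ep>0$, there is a pure profile $\sigma$ such that (\ref{eq:spe}) holds at every history whenever
\begin{itemize}
\item[(i)] $u^i$ is lower-semi-continuous, or
\item[(ii)] $\tau^i$ agrees with $\sigma^i$ at all sufficiently long histories.
\end{itemize}
In particular, every Borel game with chance moves and lower-semi-continuous payoffs has a subgame-perfect $\ep$-equilibrium in pure strategies.
\end{theorem}

In both proofs we normalize the payoffs to lie in $[0,1]$. Vectors are compared coordinatewise, $\|\cdot\|$ is the maximum norm, and a scalar added to a vector is added to every coordinate.

\section{Proof for Payoffs of Baire Class One}
\label{sec:baire}

\subsection{Recursive games}

A deterministic game is {\em recursive} if there is a set $Z$ of {\em terminal} histories, none a prefix of another, such that $u$ equals a constant $r(z)$ on the plays that extend $z\in Z$, and a constant $o$ on the plays with no prefix in $Z$. Most of the work goes into the following special case of Theorem \ref{th:baire}.

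\begin{theorem}
\label{th:rec}
Every recursive game has a subgame-perfect $\ep$-equilibrium for every $\ep>0$.
\end{theorem}

Fix a recursive game. Let $T$ be the set of histories with no proper prefix in $Z$. Moves made after termination are irrelevant, so we work in $T$ and regard terminal histories as having no children.

A uniform change of at most $\ep$ in the payoffs changes the gain from any deviation by at most $2\ep$. After rounding and perturbing the payoffs, we may therefore assume that $u$ takes its values in a finite set $O\subset[0,1]^I$ of {\em outcomes}, where
\begin{itemize}
\item distinct outcomes differ in every coordinate, and
\item $o\in O$, and $r(z)\ne o$ for every $z\in Z$.
\end{itemize}

Twice below, a set is defined as the smallest set that is closed under certain monotone rules. Such a set is obtained by applying the rules transfinitely. Each member thus has an ordinal {\em rank}, and satisfies one of the rules with the set replaced by its members of smaller rank.

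\subsection{Constructing a labeling}

A {\em labeling} $W$ assigns a set $W(h)\subseteq O$ to each $h\in T$, with $W(z)=\{r(z)\}$ for $z\in Z$. Labelings are ordered by pointwise inclusion. For a non-terminal $h$ put
\[ \alpha_W(h)=\max_{g\text{ child of }h}\ \min_{w\in W(g)}w^{\iota(h)}, \]
where the minimum of the empty set is $+\infty$. A child that attains the maximum is a {\em best child}. An outcome $w$ is {\em rejected} at $h$ if $w^{\iota(h)}<\alpha_W(h)$.

For $S\subseteq O$ let
\[ X_W(S)=\{h\in T\colon W(h)\cap S=\emptyset\}. \]
Let $D_W(S)$ be the smallest set $D\subseteq X_W(S)$ that contains every $h\in X_W(S)$ for which
\begin{itemize}
\item[(a)] all children of $h$ are in $D$ (as is the case when $h$ is terminal), or
\item[(b)] some child of $h$ is in $D$, and some element of $S$ is rejected at $h$.
\end{itemize}

\begin{definition}
A labeling $W$ is {\em admissible} if the following two conditions hold.
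\begin{itemize}
\item[(A1)] If $w\in W(g)$ for some child $g$ of $h$, and $w$ is not rejected at $h$, then $w\in W(h)$.
\item[(A2)] $D_W(S)=X_W(S)$ for every $S\subseteq O$ that contains $o$.
\end{itemize}
\end{definition}

Condition (A2) says that a set of outcomes that contains $o$ is never excluded for a circular reason.

\begin{lemma}
\label{lem:basic}
Let $W$ be a labeling and let $S\subseteq O$.
\begin{enumerate}
\item If $W'\subseteq W$ is a labeling, then every outcome rejected at $h$ under $W$ is rejected at $h$ under $W'$, and $D_W(S)\subseteq D_{W'}(S)$.
\item If $W$ satisfies (A1) and $g$ is a best child of $h$, then $W(g)\subseteq W(h)$.
\item Suppose that $W$ satisfies (A1), that $h\in X_W(S)$, and that every child of $h$ that is in $X_W(S)$ is in $D_W(S)$. Then $h\in D_W(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) we have $\alpha_{W'}\ge\alpha_W$ and $X_W(S)\subseteq X_{W'}(S)$, and the claimed inclusion follows by induction on the rank. Claim (2) holds because no outcome in the label of a best child is rejected. For (3), if no element of $S$ is rejected at $h$, then by (A1) all children of $h$ are in $X_W(S)$, and (a) applies. Otherwise (b) applies, because by (2) a best child is in $X_W(S)$.
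\end{proof}

\begin{lemma}
There is a minimal admissible labeling, and all its labels are nonempty.
\end{lemma}

\begin{proof}
The labeling that equals $O$ at all non-terminal histories is admissible, because for this labeling $X_W(S)\subseteq Z$ whenever $S\neq\emptyset$.

Let $W$ be the intersection of a nonempty chain $(W_\lambda)$ of admissible labelings. An outcome that is not rejected at $h$ under $W$ is not rejected there under any $W_\lambda$, so $W$ satisfies (A1). Let $o\in S$ and $h\in X_W(S)$. Since $O$ is finite, $W(h)=W_\lambda(h)$ for some $\lambda$. Hence $h\in X_{W_\lambda}(S)=D_{W_\lambda}(S)\subseteq D_W(S)$, and $W$ satisfies (A2). By Zorn's lemma there is a minimal admissible labeling.

For any labeling $W$, the set $X_W(O)$ contains no terminal history, and so $D_W(O)=\emptyset$. If $W$ is admissible, then $X_W(O)=\emptyset$ by (A2).
\end{proof}

\subsection{Properties of a minimal labeling}

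Fix a minimal admissible labeling $W$, and put $Y_w=\{h\in T\colon w\in W(h)\}$.

We will use minimality as follows. Let $R\subseteq Y_w\setminus Z$ be nonempty, and let $W'$ be obtained from $W$ by deleting $w$ from the labels of the histories in $R$. By Lemma \ref{lem:basic}(1), $W'$ satisfies (A1) provided that
\begin{itemize}
\item[($*$)] for every $h\in R$, either $w\notin W'(g)$ for all children $g$ of $h$, or $w$ is rejected at $h$ under $W'$.
\end{itemize}
For $S\ni o$ we have $X_W(S)=D_W(S)\subseteq D_{W'}(S)$. To verify (A2) for $W'$, it therefore suffices to show that $D_{W'}(S)$ contains the histories in $X_{W'}(S)\setminus X_W(S)$. We call them {\em new}; they are the histories $h\in R$ with $W(h)\cap S=\{w\}$. In particular, only sets $S$ that contain $w$ need be considered. If both verifications succeed, then $W'$ contradicts the minimality of $W$.

\begin{lemma}
\label{lem:path}
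Let $h\in Y_w$ be non-terminal.
\begin{enumerate}
\item The outcome $w$ is not rejected at $h$, and $h$ has a child in $Y_w$.
\item If $w\ne o$, then some finite path inside $Y_w$ leads from $h$ to a terminal history.
\end{enumerate}
\end{lemma}

\begin{proof}
If (1) fails, then $R=\{h\}$ satisfies ($*$). Only $h$ can be new, so (A2) for $W'$ follows from Lemma \ref{lem:basic}(3). This contradicts minimality.

If (2) fails, let $R$ be the set of all histories in $Y_w$ from which there is no such path. A child $g$ of a history in $R$ is either in $R$ or outside $Y_w$. Thus $w\notin W'(g)$, and ($*$) holds.

Let $o,w\in S$ and put $S'=S\setminus\{w\}$. As $o\in S'$, every new history $h'$ is in $X_W(S')=D_W(S')$. We show that $h'\in D_{W'}(S)$ by induction on its rank in $D_W(S')$. Let $g$ be a child of $h'$ that is in $D_W(S')$ and has smaller rank. Since $w\notin W'(g)$, we have $g\in X_{W'}(S)$. Hence $g\in D_{W'}(S)$, either because $g$ is not new or by the induction hypothesis. The rule that puts $h'$ in $D_W(S')$ therefore also puts it in $D_{W'}(S)$. This contradicts minimality.
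\end{proof}

A player $i$ who is promised an outcome $w$ with $w^i<o^i$ may try to postpone termination forever. We now show that the other players can prevent this.

\begin{definition}
Let $i\in I$ and $w\in O$ satisfy $w^i<o^i$. Let $h\in Y_w$ be non-terminal, with $j=\iota(h)\ne i$. An {\em $(i,w)$-threat} at $h$ is a triple $(g,g',v)$, where $g$ and $g'$ are distinct children of $h$ and
\[ w\in W(g),\qquad v\in W(g'),\qquad v^i<w^i,\qquad v^j<w^j. \]
A history $g$ is {\em $(i,w)$-tight} if $w$ is the worst element of $W(g)$ for player $i$.
\end{definition}

For such $i$ and $w$, let $B_{i,w}$ be the smallest set $B\subseteq Y_w$ that contains every $h\in Y_w$ for which
\begin{itemize}
\item[(B1)] $h$ is terminal or there is an $(i,w)$-threat at $h$, or
\item[(B2)] $\iota(h)\ne i$ and some child of $h$ is in $B$, or
\item[(B3)] $\iota(h)=i$, some child of $h$ is in $B$, and all $(i,w)$-tight children of $h$ are in $B$.
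\end{itemize}
The next lemma is the key step.

\begin{lemma}
\label{lem:threat}
If $w^i<o^i$, then $B_{i,w}=Y_w$.
\end{lemma}

\begin{proof}
Write $B=B_{i,w}$, and suppose that $R=Y_w\setminus B$ is nonempty. By (B1) it contains no terminal history. Delete $w$ on $R$ to obtain $W'$, so that $w\in W'(g)$ if and only if $g\in B$.

We first check ($*$). Suppose that $h\in R$ has a child in $B$. By (B2) and (B3), $\iota(h)=i$ and $h$ has an $(i,w)$-tight child $g\in R$. Player $i$ strictly prefers every element of $W'(g)$ to $w$, so $w$ is rejected at $h$ under $W'$. Thus $W'$ satisfies (A1).

To check (A2), let $o,w\in S$ and put
\[ S'=\{s\in S\colon s^i>w^i\}. \]
As $o\in S'$, every new history $h$ is in $X_W(S')=D_W(S')$. We show that $h\in D_{W'}(S)$ by induction on its rank in $D_W(S')$. Note that a history of smaller rank that is in $X_{W'}(S)$ is in $D_{W'}(S)$, whether it is new or not.

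\smallskip\noindent\underline{Case 1:} $h$ enters $D_W(S')$ by rule (a).

All children of $h$ have smaller rank, and Lemma \ref{lem:basic}(3), applied to $W'$, gives $h\in D_{W'}(S)$.

\smallskip\noindent\underline{Case 2:} $h$ enters $D_W(S')$ by rule (b).

Some $s\in S'$ is rejected at $h$ under $W$, and $h$ has a child $g'\in D_W(S')$ of smaller rank. Put $j=\iota(h)$. By Lemma \ref{lem:path}(1), $s^j<\alpha_W(h)\le w^j$, and therefore $j\ne i$. By (B2), no child of $h$ is in $B$, and so $w\notin W'(g')$.

Since $s\in S$ is also rejected under $W'$, it suffices to find one child of $h$ in $D_{W'}(S)$. If $g'\in X_{W'}(S)$, then $g'$ is such a child. Otherwise, choose $v\in W'(g')\cap S$. Then $v\ne w$, and $v\notin S'$ because $g'\in X_W(S')$. Since distinct outcomes differ in every coordinate, $v^i<w^i$. As $W(h)\cap S=\{w\}$, we have $v\notin W(h)$, and (A1) gives
\[ v^j<\alpha_W(h)\le w^j. \]
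Let $g$ be a best child of $h$ under $W$. The last display shows that $g\ne g'$. If $w\in W(g)$, then $(g,g',v)$ is an $(i,w)$-threat at $h$, contrary to $h\notin B$. Hence $W(g)\subseteq W(h)\setminus\{w\}$ by Lemma \ref{lem:basic}(2), and $g\in X_W(S)\subseteq D_{W'}(S)$ is the required child.

\smallskip
Thus $W'$ is admissible, which contradicts the minimality of $W$.
\end{proof}

\subsection{Proof of Theorem \ref{th:rec}}

Fix $\delta\in(0,1)$. We define a profile $\sigma$ and, at the same time, a {\em state} $(w,k)$ for every $h\in T$. The state consists of a {\em promise} $w\in W(h)$ and a {\em suspect} $k\in I\cup\{0\}$. The value $k=0$ means that there is no suspect, and $k\ne0$ occurs only when $w^k<o^k$. The state at $\emptyset$ is $(w,0)$, for an arbitrary $w\in W(\emptyset)$.

Let $h$ be a non-terminal history with state $(w,k)$, and let $j=\iota(h)$.
\begin{itemize}
\item[(R1)] If $k=0$, player $j$ moves to a child in $Y_w$. When $w\ne o$, he takes the first step of a shortest path inside $Y_w$ to a terminal history. The state does not change.
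\item[(R2)] If $k\ne0$ and there is no $(k,w)$-threat at $h$, player $j$ moves to a child that has smaller rank in $B_{k,w}$. The state does not change.
\item[(R3)] If $k\ne0$ and there is a $(k,w)$-threat at $h$, fix one, say $(g,g',v)$. With probability $1-\delta$ player $j$ moves to $g$, where the state is $(w,0)$. With probability $\delta$ he moves to $g'$, where the state is $(v,0)$.
\item[(R4)] A move to any other child $g$ is called a {\em departure}. The promise at $g$ is the worst element $x$ of $W(g)$ for player $j$. The suspect is $j$ if $x^j<o^j$, and $0$ otherwise.
\end{itemize}
These moves exist by Lemmas \ref{lem:path} and \ref{lem:threat}. In (R4), Lemma \ref{lem:path}(1) gives
\begin{equation}
\label{eq:depart}
x^j\le\alpha_W(h)\le w^j.
\end{equation}

If the play terminates, the payoff equals the last promise. We also have:
\begin{itemize}
\item[($**$)] if from some point on there are no departures and the promise is always $x$, then the payoff is $x$, and the play terminates unless $x=o$.
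\end{itemize}
Indeed, (R2) can be used only finitely many times in a row, and (R3) clears the suspect. Under (R1) the play terminates if $x\ne o$. If $x=o$ it stays in $Y_o$, which contains no terminal history.

Fix a history $h$ with state $(w,k)$, and a player $i$. When $\sigma$ is followed from $h$, rule (R3) is used at most once. The promise therefore remains $w$ with probability at least $1-\delta$, and ($**$) gives
\begin{equation}
\label{eq:onpath}
u^i(\sigma\mid h)\ge w^i-\delta.
\end{equation}

Now let $(\tau^i,\sigma^{-i})$ be followed from $h$, so that only player $i$ makes departures. Let $F$ be the event that coordinate $i$ of the promise increases at some stage. By (\ref{eq:depart}) and the definition of a threat, an increase can occur only under (R3), with both the mover and the suspect different from $i$. This situation arises at most once, because (R3) clears the suspect and only $i$ can become a suspect after $h$. Hence $F$ has probability at most $\delta$.

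Outside $F$, each change of the promise strictly lowers its coordinate $i$. The promise thus has a final value $x$, and $x^i\le w^i$. If the play terminates, or if $o^i\le x^i$, player $i$ receives at most $w^i$. It remains to consider the event $N$ that the play does not terminate and the promise has a final value $x$ with $x^i<o^i$. We claim that $N$ is null.

Along a play in $N$, player $i$ makes infinitely many departures, by ($**$). Once the promise has settled, each departure leads to the state $(x,i)$. In this state, at a history with no $(i,x)$-threat, the next move preserves the state and lowers the rank in $B_{i,x}$. For a move according to (R2) this holds by definition. A departure that leaves the promise unchanged leads to an $(i,x)$-tight child, whose rank is smaller by (B3). Ranks cannot decrease forever, so a history with an $(i,x)$-threat is reached while the suspect is $i$.

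Thus, on $N$, rule (R3) is used infinitely often with suspect $i$. Each time, the mover is not $i$, and so the promise changes with conditional probability $\delta$. By the conditional Borel--Cantelli lemma, almost surely on $N$ the promise changes infinitely often. Hence $N$ is null.

We conclude that $u^i(\tau^i,\sigma^{-i}\mid h)\le w^i+\delta$. Together with (\ref{eq:onpath}), this shows that $\sigma$ is a subgame-perfect $2\delta$-equilibrium. \qed

\subsection{Proof of Theorem \ref{th:baire}}

We cut the game into a well-founded family of recursive games. A similar induction, over the difference hierarchy, is used by Le Roux (2015). The following lemma is a form of a classical property of Baire class one.

\begin{lemma}
\label{lem:approx}
Suppose that each $u^i$ is of Baire class one, and let $\delta>0$. There is $\ell\colon H\to[0,1]^I$ such that for every play $p$ the sequence $(\ell(p_t))_t$ is eventually constant, and its limit is within $\delta$ of $u(p)$.
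\end{lemma}

\begin{proof}
Let $f_k\colon\calP\to[0,1]^I$, $k\geq1$, be continuous functions that converge pointwise to $u$. For $h$ of length $t$, let $k(h)$ be the largest $k\le t+1$ such that $\|f_k(p)-f_k(p')\|\le1/k$ for all plays $p,p'$ that extend $h$; the value $k=1$ always qualifies. Let $\gamma(h)$ be the value of $f_{k(h)}$ at some play that extends $h$. For every play $p$, the continuity of the $f_k$ gives $k(p_t)\to\infty$, and therefore $\gamma(p_t)\to u(p)$.

Put $\ell(\emptyset)=\gamma(\emptyset)$. For a child $g$ of $h$, put $\ell(g)=\ell(h)$ if $\|\gamma(g)-\ell(h)\|\le\delta$, and $\ell(g)=\gamma(g)$ otherwise. Then $\|\ell-\gamma\|\le\delta$ everywhere. Since $(\gamma(p_t))_t$ is a Cauchy sequence, $\ell$ changes only finitely often along $p$.
\end{proof}

As $\delta$ is arbitrary, it suffices to prove Theorem \ref{th:baire} when $u(p)=\lim_t\ell(p_t)$, with $\ell$ as in Lemma \ref{lem:approx}. Call a history {\em critical} if it is a chance history, or if its value under $\ell$ differs from that of its parent. Every play has finitely many critical prefixes. Call $h$ {\em good} if the subgame that starts at $h$ has a subgame-perfect $\ep$-equilibrium for every $\ep>0$.

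A chance history whose children are all good is good: use a subgame-perfect $\ep$-equilibrium after each child.

Now let $\iota(h)\ne0$, and let $Z$ be the set of critical proper extensions of $h$ that are minimal with this property. We claim that if all elements of $Z$ are good, then so is $h$. Choose a subgame-perfect $\ep$-equilibrium $\sigma_z$ in the subgame at each $z\in Z$. Consider the game that starts at $h$ and terminates at $z\in Z$ with payoff $u(\sigma_z\mid z)$. It has no chance moves before termination, and each non-terminating play yields $\ell(h)$. By Theorem \ref{th:rec} it has a subgame-perfect $\ep$-equilibrium. Follow this profile until some $z\in Z$ is reached, and then follow $\sigma_z$. A deviator gains at most $\ep$ from his moves after $Z$ is reached, and at most $\ep$ from his earlier moves. The combined profile is thus a subgame-perfect $2\ep$-equilibrium, and the claim follows.

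Consequently, every history $h$ that is not good has a proper extension $g$ that is not good, such that $h$ or $g$ is critical. If $\emptyset$ were not good, repeating this step would produce a play with infinitely many critical prefixes. Hence $\emptyset$ is good. \qed

\section{Proof for Games with Chance Moves}
\label{sec:chance}

With chance moves, expected payoffs can take infinitely many values even when $u$ has finite range, and increasing sequences of lower bounds need not become constant. We therefore work with lower bounds that can be met up to an arbitrarily small error.

For a profile $\sigma$ and a bounded function $x$ on $H$, write
\[ U_\sigma(h)=u(\sigma\mid h),\qquad (Q_\sigma x)(h)=\sum_{g\text{ child of }h}\sigma(g\mid h)\,x(g). \]
Note that $Q_\sigma U_\sigma=U_\sigma$.

\subsection{Sustainable lower bounds}

\begin{definition}
A bounded function $x\colon H\to\dR^I$ is a {\em guarantee} if there is a pure profile $\sigma$, called a {\em witness}, such that $x\le Q_\sigma x$ and $x\le U_\sigma$.

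A function $m\colon H\to[0,1]^I$ is {\em sustainable} if for every $h\in H$ and $\delta>0$ there is a guarantee $x$ with $x\le m$ on $H$ and $x(h)\ge m(h)-\delta$.
\end{definition}

Subtracting a positive constant from a guarantee yields a guarantee. If $x$ is bounded and $x\le Q_\sigma x$, then the coordinates of $x(p_t)$ are bounded submartingales from $h$ on under $\prob_{\sigma,h}$. Moreover, $U_\sigma(p_t)\to u(p)$ almost surely, by L\'evy's zero-one law. For such $x$, the inequality $x\le U_\sigma$ is therefore equivalent to
\begin{equation}
\label{eq:as}
\lim_{t\to\infty}x(p_t)\le u(p)\qquad\prob_{\sigma,h}\hbox{-a.s., for every }h\in H.
\end{equation}

The next lemma shows that one guarantee can serve all histories at once. Restarting a strategy whenever it falls short is a familiar device from zero-sum games; see, e.g., Mashiah-Yaakovi (2015).

\begin{lemma}
\label{lem:uniform}
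If $m$ is sustainable, then for every $\delta>0$ there is a guarantee $x$ with $m-\delta\le x\le m$ on $H$.
\end{lemma}

\begin{proof}
Put $\delta_k=2^{-k-1}\delta$ for $k\ge0$. For every pair $(h,k)$ choose a guarantee $x_{h,k}$, with witness $\sigma_{h,k}$, such that
\[ x_{h,k}\le m-\delta_{k+1}\hbox{ on }H,\qquad x_{h,k}(h)\ge m(h)-\delta_k. \]
To obtain it, apply the definition with error $\delta_{k+1}$, and then subtract $\delta_{k+1}$.

We attach a pair $c(g)$ to each history $g$, starting with $c(\emptyset)=(\emptyset,0)$. Suppose that the parent of $g$ carries the pair $(h,k)$. If $x_{h,k}(g)\ge m(g)-\delta$, put $c(g)=(h,k)$. Otherwise put $c(g)=(g,k+1)$, and say that a {\em switch} occurs at $g$. Let $x(g)=x_{c(g)}(g)$, and let $\sigma$ agree with $\sigma_{c(g)}$ at $g$. Then $m-\delta\le x\le m$.

At a switch we have
\[ x(g)\ge m(g)-\delta_{k+1}\ge x_{h,k}(g), \]
and in at least one coordinate $x(g)$ exceeds $x_{h,k}(g)$ by $\delta/2$ or more. It follows that $x\le Q_\sigma x$. It also follows that the expected one-step increase of $\sum_ix^i$ under $\sigma$ is at least $\delta/2$ times the probability of a switch in that step. As $\sum_ix^i$ is bounded, the number of switches is $\prob_{\sigma,h}$-a.s.\ finite, for every $h$.

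Let $C_g$ be the closed set of plays that extend $g$ and have no switch after $g$. The measures $\prob_{\sigma,g}$ and $\prob_{\sigma_{c(g)},g}$ agree on Borel subsets of $C_g$, and along plays in $C_g$ the functions $x$ and $x_{c(g)}$ agree from $g$ on. Since $x_{c(g)}$ is a guarantee, $\lim_tx(p_t)\le u(p)$ holds $\prob_{\sigma,g}$-a.s.\ on $C_g$. Under $\prob_{\sigma,h}$, almost every play lies in $C_g$ for one of the countably many $g\succeq h$ that have positive probability. This proves (\ref{eq:as}).
\end{proof}

For $x\colon H\to\dR^I$, let $V(x,h)$ be the set of pure profiles $\pi$ that are {\em $x$-viable at $h$}, meaning that $U_\pi(g)\ge x(g)$ for all $g\succeq h$. For a sustainable $m$ put
\[ K_m(h)=\bigcap_{\eta>0}\overline{\{U_\pi(h)\colon\pi\in V(m-\eta,h)\}}. \]
The sets in this intersection are compact and nested, and by Lemma \ref{lem:uniform} they are nonempty. Hence $K_m(h)$ is nonempty and compact, and
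\begin{equation}
\label{eq:hat}
\widehat m^i(h):=\min_{w\in K_m(h)}w^i=\sup_{\eta>0}\ \inf_{\pi\in V(m-\eta,h)}U^i_\pi(h).
\end{equation}
We have $m\le\widehat m\le1$. Also, $m\le m'$ implies $K_{m'}(h)\subseteq K_m(h)$.

\begin{lemma}
\label{lem:hat}
If $m$ is sustainable, then so is $\widehat m$.
\end{lemma}

\begin{proof}
Let $\eta>0$. By Lemma \ref{lem:uniform} there is a guarantee $x$, with witness $\sigma$, such that $m-2\eta\le x\le m-\eta$. Put
\[ y^i(h)=\inf_{\pi\in V(x,h)}U^i_\pi(h). \]
We have $V(m-\eta,h)\subseteq V(x,h)\subseteq V(m-2\eta,h)$. By (\ref{eq:hat}), $y\le\widehat m$, and for each fixed $h$ the vector $y(h)$ tends to $\widehat m(h)$ as $\eta\to0$. It remains to show that $y$ is a guarantee.

Since $\sigma\in V(x,h)$ for every $h$, we have $y\le U_\sigma$. Fix $h$, $i$ and $\rho>0$. For every child $g$ of $h$ choose $\pi_g\in V(x,g)$ with $U^i_{\pi_g}(g)\le y^i(g)+\rho$. Let $\pi$ be a pure profile that agrees with $\sigma$ at $h$, and with $\pi_g$ in the subgame at each child $g$. Then $U_\pi(h)\ge(Q_\sigma x)(h)\ge x(h)$, so that $\pi\in V(x,h)$. Consequently,
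\[ y^i(h)\le U^i_\pi(h)\le(Q_\sigma y^i)(h)+\rho. \]
As $\rho$ is arbitrary, $y\le Q_\sigma y$.
\end{proof}

\subsection{Constructing a maximal lower bound}

\begin{lemma}
\label{lem:max}
There is a sustainable $m$ such that $\widehat m=m$, and such that $m^i(g)\le m^i(h)$ whenever $\iota(h)=i\in I$ and $g$ is a child of $h$.
\end{lemma}

\begin{proof}
Let $\cal M$ be the set of sustainable functions $m$ with the following property.
\begin{itemize}
\item[(C)] If $\iota(h)=i\in I$, $g$ is a child of $h$, $w\in K_m(g)$ and $w^i\ge m^i(h)$, then $w\ge m(h)$.
\end{itemize}

\noindent\underline{Part 1:} $\cal M$ has a maximal element.

The zero function is in $\cal M$. Let $m$ be the pointwise supremum of a nonempty chain $(m_\lambda)$ in $\cal M$. Since $I$ is finite, for every $h$ and $\delta>0$ there is $\lambda$ with $m_\lambda(h)\ge m(h)-\delta$. Hence $m$ is sustainable. If $w$ satisfies the hypotheses of (C) for $m$, then it satisfies them for each $m_\lambda$. Thus $w\ge m_\lambda(h)$ for all $\lambda$, and $w\ge m(h)$. So $m\in\cal M$, and Zorn's lemma applies. From now on, $m$ is a maximal element of $\cal M$.

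\smallskip\noindent\underline{Part 2:} $\widehat m=m$.

By Lemma \ref{lem:hat} and maximality, it suffices to check (C) for $\widehat m$. Let $\iota(h)=i$, let $g$ be a child of $h$, and let $w\in K_{\widehat m}(g)\subseteq K_m(g)$ satisfy $w^i\ge\widehat m^i(h)$. By (C) for $m$ we have $w\ge m(h)$. Given $\eta>0$, choose $\pi\in V(m-\eta,g)$ with $\|U_\pi(g)-w\|\le\eta$, and modify $\pi$ so that it selects $g$ at $h$. Then $U_\pi(h)=U_\pi(g)\ge m(h)-\eta$, and so $\pi\in V(m-\eta,h)$. Letting $\eta\to0$ gives $w\in K_m(h)$, and hence $w\ge\widehat m(h)$.

\smallskip\noindent\underline{Part 3:} If $\iota(h)=i$ and $g$ is a child of $h$, then $m^i(g)\le m^i(h)$.

Suppose that $m^i(g)>m^i(h)$. By (C), every $w\in K_m(g)$ satisfies $w\ge m(h)$, and therefore $m(g)=\widehat m(g)\ge m(h)$. Let $m'$ be obtained from $m$ by raising the single number $m^i(h)$ to $m^i(g)$. Then $m'(h)\le m(g)$. We show that $m'\in\cal M$, which contradicts maximality.

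Let $x$ be a guarantee, with witness $\sigma$, such that $m-\delta\le x\le m$. Let $\sigma'$ select $g$ at $h$ and agree with $\sigma$ elsewhere. Define $x'(h)=m'(h)-\delta$, let $x'=x-\delta$ at the proper prefixes of $h$, and let $x'=x$ at all other histories. Then $m'-2\delta\le x'\le m'$ and $x'\ge x-\delta$ on $H$.

At histories that are not prefixes of $h$, the inequalities $x'\le Q_{\sigma'}x'$ and $x'\le U_{\sigma'}$ are inherited from $x$ and $\sigma$. The first of them holds at $h$ because
\[ x'(h)\le m(g)-\delta\le x(g)=x'(g), \]
and at the proper prefixes of $h$ because $x'\ge x-\delta$. The second then follows by backward induction along the prefixes of $h$. Thus $x'$ is a guarantee, and $m'$ is sustainable.

Finally, $m'$ inherits (C) from $m$. Indeed, $K_{m'}\subseteq K_m$, and the only additional inequality required by the conclusion of (C), in coordinate $i$ at $h$, is part of its hypothesis.
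\end{proof}

\subsection{Proof of Theorem \ref{th:chance}}

Let $m$ be as in Lemma \ref{lem:max}, and put $\eta_k=2^{-k}\ep/3$. We attach to each history $h$ a counter $k(h)$ and a {\em plan} $\pi_h\in V(m-\eta_{k(h)},h)$. Let $k(\emptyset)=0$, and choose any $\pi_\emptyset\in V(m-\eta_0,\emptyset)$.

Let $g$ be a child of $h$. If $h$ is a chance history, or if $\pi_h$ selects $g$ at $h$, then $g$ inherits the counter and the plan of $h$. Otherwise, player $j=\iota(h)$ has left the plan. In this case put $k(g)=k(h)+1$, and choose $\pi_g\in V(m-\eta_{k(g)},g)$ with
\[ U^j_{\pi_g}(g)\le m^j(g)+\eta_{k(g)}. \]
Such a plan exists by (\ref{eq:hat}), because $\widehat m=m$.

Let $\sigma$ be the pure profile that agrees with $\pi_h$ at each $h$. The plan does not change while $\sigma$ is followed, so
\[ U_\sigma(h)=U_{\pi_h}(h)\ge m(h)-\eta_{k(h)}. \]

Fix a player $i$ and put $\varphi(h)=U^i_\sigma(h)+3\eta_{k(h)}$. Then $Q_\sigma\varphi=\varphi$. Suppose that player $i$ leaves the plan at $h$ by moving to $g$, and write $k=k(h)$. By Lemma \ref{lem:max},
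\[ \varphi(g)\le m^i(g)+4\eta_{k+1}\le m^i(h)+2\eta_k\le U^i_\sigma(h)+3\eta_k=\varphi(h). \]
Hence $\varphi(p_t)$ is a supermartingale under $(\tau^i,\sigma^{-i})$, for every strategy $\tau^i$. Let $\E$ denote expectation when this profile is followed from $h$. For every $t$ that is at least the length of $h$,
\begin{equation}
\label{eq:super}
\E\big[U^i_\sigma(p_t)\big]\le\E\big[\varphi(p_t)\big]\le\varphi(h)\le u^i(\sigma\mid h)+\ep.
\end{equation}

In case (ii), the left-hand side of (\ref{eq:super}) equals $u^i(\tau^i,\sigma^{-i}\mid h)$ for large $t$, and (\ref{eq:spe}) follows.

In case (i), note that $U^i_\sigma(p_t)$ is at least the infimum of $u^i$ over the plays that extend $p_t$. By lower-semi-continuity, $\liminf_tU^i_\sigma(p_t)\ge u^i(p)$ for every play $p$. Now (\ref{eq:spe}) follows from (\ref{eq:super}) and Fatou's lemma. \qed

\section{Comments}
\label{sec:comments}

\subsection{Tightness of the results}

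Flesch et al. (2014) give a deterministic two-player game that has no subgame-perfect $\ep$-equilibrium in behavior strategies for small $\ep$. Its payoff depends only on whether the move eventually stays with player 1, eventually stays with player 2, or changes hands infinitely often. The first two events are $F_\sigma$ sets, so the payoffs are of Baire class two. Theorem \ref{th:baire} therefore does not extend to the next Baire class.

Randomization cannot be avoided in Theorem \ref{th:baire}, because Example 3 in Solan and Vieille (2003) is a recursive game. Little of it is needed: at each history, our profile is either pure or gives a second action a small probability.

Neither theorem holds with $\ep=0$. Consider a single player who receives $1-1/t$ if he stops at stage $t$, and $0$ if he never stops. His payoff is lower-semi-continuous, and he has no optimal strategy.

\subsection{Other sufficient conditions}

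If the set of discontinuities of $u^i$ is sigma-discrete, then the preimage of an open set is the union of an open set and a sigma-discrete set, and hence is $F_\sigma$. By the Lebesgue--Hausdorff theorem, $u^i$ is then of Baire class one. Thus, for finitely many players, Theorem \ref{th:baire} implies the existence theorem of Flesch and Predtetchinski (2016b).

Common preferences at the limit (Flesch and Predtetchinski, 2016a) and Baire class one are incomparable conditions. The former holds whenever all players have the same payoff function, and it fails in the Solan--Vieille example. Our results also do not cover the theorem of Flesch and Predtetchinski (2017) on upper-semi-continuous payoffs with infinitely many players.

\subsection{Open problems}

We have not proved the natural common generalization of our two existence results, which would allow payoffs of Baire class one together with unrestricted chance moves. Section \ref{sec:baire} uses the fact that a deviator's promise can decrease only finitely many times, and this fails when promises range over a continuum of expected payoffs.

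Long-run average payoffs are in general not of Baire class one. Theorem \ref{th:baire} therefore does not settle the conjecture of Kuipers et al. (2016) on such games, which was recently discussed by Brice (2026).

\end{document}
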